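\documentclass[12pt, reqno]{amsart}
\usepackage[a4paper, margin=30mm]{geometry}
\usepackage{amssymb, hyperref}

\newcommand{\mb}[1]{{\mathbb{#1}}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\mrm}[1]{{\mathrm{#1}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\asig}{asig}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\AV}{AV}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Asymptotic signatures and Goldie ranks]{Asymptotic signatures of Hermitian representations and Goldie ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

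\begin{document}

\begin{abstract}
We ask what proportion of an infinite dimensional representation of a real reductive group is negative for its invariant Hermitian form. For $\mrm{GL}_n(\mb{C})$ we give the answer for every irreducible Hermitian representation with real infinitesimal character: the two signs occur in proportions $(r \pm 1)/2r$, where $r$ is the Goldie rank of the annihilator. The proof combines two results. The first, valid for all linear real groups, uses the Hodge filtration to express the proportions through integer multiplicities on nilpotent orbits. The second, valid for all complex groups, splits the form asymptotically into blocks indexed by matrix units of the Goldie quotient ring. We also obtain an upper bound on the signature for every complex group, and a criterion for the form to become evenly split under translation for real groups.
\end{abstract}

\maketitle

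\tableofcontents

\section{Introduction}

An irreducible representation of a real reductive group $G_\mb{R}$ has at most one invariant Hermitian form up to a real scalar, and it is a basic problem to find its signature. In finite dimensions this was done in closed form by Kalinov, Vogan and Xu \cite{KVX}. Their formula shows that the form is typically far from definite: for $\mrm{GL}_n(\mb{R})$, for instance, the signature $(p, q)$ satisfies $(p - q)^2 \leq p + q$.

In infinite dimensions the general results are recursive. Vogan \cite{V2} showed that the signatures on the $K$-types are governed by a finite combination of tempered characters. Adams, van Leeuwen, Trapa and Vogan \cite{ALTV} gave an algorithm for the coefficients, and Davis and Vilonen \cite{DV} expressed the result through the Hodge filtration of \cite{SV}. None of these gives a formula for the coarsest invariant, namely the overall proportion of positive and negative directions. The corresponding invariant for rational Cherednik algebras was studied by Shelley-Abrahamson \cite{SA}, who related it to signatures for finite Hecke algebras. For reductive groups we are aware of no formula, proved or conjectured.

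In this paper we find the formula for $\mrm{GL}_n(\mb{C})$ (Theorem \ref{thm:intro gl}). For other groups we prove existence of the proportion and bounds on it, but we do not determine its exact value.

We start with an arbitrary linear group. Let $V$ be an irreducible Hermitian $(\mf{g}, K)$-module with real infinitesimal character, and let $V(T)$ be the sum of its $K$-types with highest weight of length at most $T$. This is a finite dimensional space on which the form is non-degenerate, say of signature $(p(T), q(T))$. The associated variety $\AV(V)$ is a finite union of nilpotent $K$-orbits. Write $d$ for its dimension, and $m_O(V)$ for the multiplicity in the associated cycle of a $d$-dimensional orbit $O$.

\begin{thm} \label{thm:intro cycle}
There are constants $v_O > 0$, independent of $V$, and integers $m_O^\pm(V) \geq 0$ with $m_O^+(V) + m_O^-(V) = m_O(V)$, such that
\[ p(T) = \sum_{\dim O = d} m_O^+(V)\, v_O T^d + o(T^d), \qquad q(T) = \sum_{\dim O = d} m_O^-(V)\, v_O T^d + o(T^d).\]
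In particular, the \emph{asymptotic signature}
\[ \asig(V) := \lim_{T \to \infty} \frac{|p(T) - q(T)|}{p(T) + q(T)} \]
exists.
\end{thm}

The integers $m_O^\pm(V)$ are defined in \S\ref{sec:cycles}, and we put $s_O(V) = m_O^+(V) - m_O^-(V)$. Theorem \ref{thm:intro cycle} follows quickly from \cite{DV} and a count of $K$-types in the spirit of \cite{V1}. What matters for us is that $s_O(V)$ is an integer of the same parity as $m_O(V)$.

Next, let $V_n$ be the translate of $V$ by $n$ times a fixed regular dominant weight, chosen so that $V_n$ is again Hermitian (see \S\ref{sec:translation}). Let $\mc{B}$ be the flag variety, $\mu \colon T^*\mc{B} \to \mf{g}^*$ the moment map, $\mc{B}_e = \mu^{-1}(e) \subset \mc{B}$ the Springer fiber, and $\mc{B}^\theta$ the fixed locus of the Cartan involution.

\begin{thm} \label{thm:intro translation}
Let $O$ be an orbit of maximal dimension in the common associated variety of the $V_n$, and let $e \in O$. Put $b = \dim \mc{B} - \dim O$ and $b' = \dim (\mc{B}_e \cap \mc{B}^\theta)$. Then $m_O(V_n)$ is a polynomial in $n$ of degree $b$, while $|s_O(V_n)|$ is at most a constant times $n^{b'}$. We have $b' < b$ unless $O$ is dense in $\mu(T^*_Q\mc{B})$ for some closed $K$-orbit $Q \subset \mc{B}$.
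\end{thm}

Thus the form becomes evenly split along $O$, except possibly when $\bar{O}$ is the associated variety of a fundamental series representation. The case $O = \{0\}$ is the finite dimensional setting of \cite{KVX}.

Now suppose that $G_\mb{R}$ is a complex group, with complex Lie algebra $\mf{a}$. Then $\AV(V)$ is the closure of one orbit $O$ (see \cite{V4}). We drop $O$ from the notation, so that $\asig(V) = |s(V)|/m(V)$. The annihilator $I$ of $V$ in $U(\mf{a})$ is a primitive ideal, and the quotient ring of $U(\mf{a})/I$ is the ring of $r \times r$ matrices over a skew field. The integer $r = r(V)$ is the \emph{Goldie rank}.

\begin{thm} \label{thm:intro complex}
If $G_\mb{R}$ is a complex group, then $\asig(V) \leq 1/r(V)$.
\end{thm}

It is known that $r(V) = 1$ when $V$ is unitary \cite{V3}. Theorem \ref{thm:intro complex} is a quantitative form of this fact: if $r(V) > 1$, then each sign takes up at least a quarter of $V$. Our main result is that the bound is always attained for general linear groups.

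\begin{thm} \label{thm:intro gl}
Let $V$ be an irreducible Hermitian Harish-Chandra module for $\mrm{GL}_n(\mb{C})$ with real infinitesimal character, and let $r = r(V)$. Then
\[ \{m^+(V), m^-(V)\} = \left\{\frac{r(r + 1)}{2}, \frac{r(r - 1)}{2}\right\}.\]
Hence $s(V)^2 = m(V)$ and $\asig(V) = 1/r$.
\end{thm}

In particular, the asymptotic signature depends only on the annihilator. By M{\oe}glin's theorem \cite{Mo}, it equals $1$ exactly when the annihilator is induced from a character of a parabolic subalgebra.

To see where the formula comes from, take $V$ finite dimensional. Then $V$ is a space of $r \times r$ matrices, and the form pairs the $(i, j)$ entry with the $(j, i)$ entry, so only the diagonal contributes to the signature. In infinite dimensions the matrix units exist only after inverting elements of $U(\mf{a})/I$, and the form need not extend to the localization. Since $V$ has polynomial growth, however, clearing denominators discards a negligible part of $V(T)$. This gives Theorem \ref{thm:intro complex}, and it shows that $s(V)^2/m(V)$ is unchanged by translation. For $\mrm{GL}_n(\mb{C})$, the integrality and parity in Theorem \ref{thm:intro cycle}, applied to all the translates, then leave only one possible value for this ratio.

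\subsection{Conventions}

Throughout, $G_\mb{R}$ is the group of real points of a connected complex reductive group with Lie algebra $\mf{g}$. We write $\theta$ for a Cartan involution, $\mf{g} = \mf{k} \oplus \mf{p}$ for its eigenspace decomposition, $K_\mb{R} = G_\mb{R}^\theta$, and $K$ for the complexification of $K_\mb{R}$. A module is \emph{Hermitian} if it has a non-degenerate $(\mf{g}_\mb{R}, K_\mb{R})$-invariant Hermitian form.

For a finite dimensional space $Y$ with a possibly degenerate Hermitian form, $\sig Y$ is the number of positive eigenvalues minus the number of negative ones. By interlacing of eigenvalues,
\begin{equation} \label{eq:interlacing}
|\sig Y - \sig Y'| \leq \dim Y/Y' \quad \text{for every subspace } Y' \subset Y.
\end{equation}

\subsection{Outline of the paper}

We prove Theorem \ref{thm:intro cycle} in \S\ref{sec:cycles} and Theorem \ref{thm:intro translation} in \S\ref{sec:translation}. The block decomposition is constructed in \S\ref{sec:goldie}, which uses no representation theory. In \S\ref{sec:complex} we apply it to prove Theorems \ref{thm:intro complex} and \ref{thm:intro gl}.

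\section{Signed multiplicities} \label{sec:cycles}

In this section we count $K$-types in modules on the nilpotent cone (\S\ref{subsec:counting}), and then realize the positive and negative parts of $V$ by such modules (\S\ref{subsec:hodge}).

\subsection{Counting $K$-types} \label{subsec:counting}

Fix a $K_\mb{R}$-invariant inner product on $\mrm{Lie}(K_\mb{R})$. For an irreducible representation $\tau$ of $K$, let $|\tau|$ be the greatest length of a weight of $\tau$. For an algebraic $K$-module $X$, let $X(T)$ be the sum of the isotypic components with $|\tau| \leq T$. If $E$ is a finite dimensional $K$-module, then there is a constant $c$ such that
\begin{equation} \label{eq:tensor}
X(T - c) \otimes E \subset (X \otimes E)(T) \subset X(T + c) \otimes E.
\end{equation}
The first inclusion is the triangle inequality, and the second follows from it by adjunction with $E^*$.

Let $\mc{N} \subset \mf{p}^*$ be the nilpotent cone, a finite union of $K$-orbits. Let $\mc{F}$ be a finitely generated $K$-equivariant $S(\mf{p})$-module supported in $\mc{N}$, with $\dim \Supp \mc{F} \leq d$. For an orbit $O$ of dimension $d$, write $m_O(\mc{F})$ for the length of $\mc{F}$ at the generic point of any component of $O$.

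\begin{lem} \label{lem:counting}
There are constants $v_O > 0$ such that, for all $\mc{F}$ and $d$ as above,
\[ \dim \mc{F}(T) = \sum_{\dim O = d} m_O(\mc{F})\, v_O T^d + o(T^d).\]
\end{lem}
\begin{proof}
The space $\mc{F}(T)$ depends only on the action of the identity component of $K$, so we may assume that $K$ is connected.

First take $\mc{F} = R = \mb{C}[\bar{O}]$ with $\dim O = d$. This is a graded domain with $R^K = \mb{C}$. Let $N \subset K$ be a maximal unipotent subgroup. The algebra $R^N$ is finitely generated \cite{Gr}. Choose generators $f_1, \ldots, f_k$ that are homogeneous of positive degree and are weight vectors, of weights $\tau_1, \ldots, \tau_k$. A non-trivial monomial of weight zero in the $f_i$ would be a non-constant $K$-invariant, so $0$ is not in the convex hull of the $\tau_i$. Hence there is $c > 0$ such that $cj \leq |\tau| \leq j/c$ for each $K$-type $\tau$ in degree $j$. It follows that, for large $T$, $\dim R(T)$ lies between two positive multiples of $T^d$.

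The standard monomials for a monomial order form a basis of $R^N$. Their exponent vectors form a finite disjoint union of sets $a + \mb{N}^J$ with $J \subset \{1, \ldots, k\}$. So $\dim R(T)$ is a finite sum of expressions
\[ \sum_{x \in \mb{N}^J,\ |\tau(x)| \leq T} D(\tau(x)), \qquad \tau(x) = \sum_i a_i\tau_i + \sum_{j \in J} x_j \tau_j,\]
where $D$ is the Weyl dimension polynomial. Here $D(\tau(x))$ is a non-zero polynomial in $x$ with non-negative coefficients, and $\{x \in \mb{R}_{\geq 0}^J : |\sum x_j\tau_j| \leq 1\}$ is a compact convex body. Viewed as a Riemann sum, each expression is asymptotic to a positive multiple of a power of $T$. Together with the previous paragraph, this gives $\dim R(T) \sim v_OT^d$ for some $v_O > 0$.

Next let $\mc{F}$ be a torsion-free $R$-module of rank $\ell$. There are $R$-linear injections $R^\ell \to \mc{F} \to R^\ell$, not necessarily equivariant. Each lies in a finite dimensional $K$-stable subspace of the relevant $\Hom_R$, so by \eqref{eq:tensor} it raises $T$ by at most a constant. Therefore $\dim \mc{F}(T) \sim \ell v_O T^d$.

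A general $\mc{F}$ has a finite equivariant filtration in which each subquotient is torsion-free over the coordinate ring of an orbit closure. Both sides of the formula are additive in exact sequences, so the lemma follows.
\end{proof}

\subsection{Splitting the associated graded} \label{subsec:hodge}

Let $V$ be irreducible and Hermitian, with real infinitesimal character. By localization \cite{BB}, $V = \Gamma(\mc{B}, \mc{M})$ for an irreducible $K$-equivariant $\mc{D}_\lambda$-module $\mc{M}$, with $\lambda$ real and dominant. The Hodge filtration $F_\bullet\mc{M}$ gives a $K$-stable good filtration $F_jV = \Gamma(F_j\mc{M})$. Because $V$ is Hermitian, $\theta$ lifts to an involution of $(\mc{M}, F_\bullet)$, unique up to sign. The induced involution of $V$, also written $\theta$, commutes with $K$ and anti-commutes with $\mf{p}$; see \cite[\S 8.1]{DV}.

Let $\sigma$ act on $\Gr^F_jV$ by $(-1)^j\theta$, and let $M^\pm \subset \Gr^F V$ be its eigenspaces. We need two results of Davis and Vilonen.

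\begin{thm}[{\cite[Theorems 1.3 and 1.9]{DV}}] \label{thm:dv}
In this setting:
\begin{enumerate}
\item \label{itm:vanishing} $\mrm{H}^i(\mc{B}, F_j\mc{M}) = 0$ for all $i > 0$ and all $j$.
\item \label{itm:signature} For one choice of the sign of $\theta$, the invariant form on $\Hom_K(\tau, V)$ has signature $(\dim \Hom_K(\tau, M^+), \dim \Hom_K(\tau, M^-))$ for every $K$-type $\tau$.
\end{enumerate}
\end{thm}

In \cite{DV}, part \eqref{itm:signature} is stated for the types of $K \times \{1, \theta\}$ and for the form invariant under the compact real form. Composing that form with $\theta$ gives the version above.

\begin{proof}[Proof of Theorem \ref{thm:intro cycle}]
An element of $\mf{p}$ anti-commutes with $\theta$ and raises the degree in $\Gr^F V$ by one, so it commutes with $\sigma$. Hence $\Gr^F V = M^+ \oplus M^-$ as $K$-equivariant $S(\mf{p})$-modules. Define $m_O^\pm(V) = m_O(M^\pm)$. These integers add up to $m_O(V)$. By Theorem \ref{thm:dv} \eqref{itm:signature}, $p(T) = \dim M^+(T)$ and $q(T) = \dim M^-(T)$, and Lemma \ref{lem:counting} applies.
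\end{proof}

\section{Translation families for real groups} \label{sec:translation}

In this section we prove Theorem \ref{thm:intro translation} by writing $s_O(V_n)$ as a Lefschetz number on a Springer fiber.

Keep the notation of \S\ref{subsec:hodge}. Let $\mc{L}$ be an ample homogeneous line bundle on $\mc{B}$ whose weight is fixed by the involution that $\theta$ induces on the abstract Cartan; the anti-canonical bundle is an example. For $n \geq 1$, put
\[ V_n = \Gamma(\mc{B}, \mc{M} \otimes \mc{L}^n).\]
This module is irreducible with regular real infinitesimal character. It is Hermitian because $\theta$ lifts to $\mc{M} \otimes \mc{L}^n$, and the Hodge filtration on the latter is $F_\bullet\mc{M} \otimes \mc{L}^n$.

Regard $\mc{G} = \Gr^F\mc{M}$ as a coherent sheaf on $T^*\mc{B}$. Its support has pure dimension $\dim \mc{B}$, and $\AV(V_n) = \mu(\Supp \mc{G})$ by \cite{BoB}. The filtration is $K$-stable, so $\mf{k}$ annihilates $\mc{G}$; that is, $\mc{G}$ is a sheaf on the scheme $\mu^{-1}(\mf{p}^*)$. By Theorem \ref{thm:dv} \eqref{itm:vanishing},
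\begin{equation} \label{eq:graded sections}
\mrm{R}\Gamma(T^*\mc{B}, \mc{G} \otimes \mc{L}^n) = \Gr^F V_n.
\end{equation}
The operators $(-1)^j\theta$ on $\Gr^F_j \mc{M}$ make $\mc{G}$ equivariant for the involution $\sigma(x, \xi) = (\theta x, -\theta\xi)$ of $T^*\mc{B} \subset \mc{B} \times \mf{g}^*$. Up to sign, this induces the operator $\sigma$ on \eqref{eq:graded sections}. Over each point of $\mf{p}^*$, the involution preserves the fiber of $\mu$ and acts on it by $\theta$.

We use the following consequence of the Lefschetz--Riemann--Roch theorem \cite{BFQ}. Let $Y$ be a projective scheme over a field of characteristic zero with an involution $\sigma$, and let $\mc{H}$ and $\mc{L}$ be an equivariant coherent sheaf and line bundle. Then
\begin{equation} \label{eq:lefschetz}
\sum_i (-1)^i \operatorname{tr}(\sigma, \mrm{H}^i(Y, \mc{H} \otimes \mc{L}^n)) = P_+(n) + (-1)^nP_-(n)
\end{equation}
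for polynomials $P_\pm$ of degree at most $\dim Y^\sigma$. Both are zero if $Y^\sigma$ is empty.

\begin{proof}[Proof of Theorem \ref{thm:intro translation}]
Let $\eta$ be the generic point of a component of $O$, and $\mf{m}$ the maximal ideal of the local ring of $\mf{p}^*$ at $\eta$. Since $\eta$ is a generic point of $\mu(\Supp\mc{G})$, a power of $\mf{m}$ annihilates the localization $\mc{G}_\eta$. So
\[ \mc{H} = \bigoplus_j \mf{m}^j\mc{G}_\eta/\mf{m}^{j + 1}\mc{G}_\eta \]
is a $\sigma$-equivariant coherent sheaf on $Y = \mu^{-1}(\eta)$. Its support has dimension $\dim\mc{B} - \dim O = b$.

The lengths of the two eigenspaces of $\sigma$ are additive in exact sequences. By \eqref{eq:graded sections}, it follows that $m_O(V_n) = \chi(Y, \mc{H} \otimes \mc{L}^n)$, which is a polynomial of degree $b$ since $\mc{L}$ is ample. For the same reason, $\pm s_O(V_n)$ is the left hand side of \eqref{eq:lefschetz}. By $K$-equivariance $\dim Y^\sigma = b'$, and the bound on $|s_O(V_n)|$ follows.

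Finally, $\mc{B}^\theta$ is a finite union of closed $K$-orbits $Q$. The fiber of $T^*_Q\mc{B} \to \mf{p}^*$ over $e$ is $\mc{B}_e \cap Q$, so the pre-image of $O$ has dimension $\dim O + \dim(\mc{B}_e \cap Q)$. The variety $T^*_Q\mc{B}$ has pure dimension $\dim \mc{B}$, and $K$ permutes its components transitively. Hence $\dim(\mc{B}_e \cap Q) \leq b$, with equality only if $O$ is dense in $\mu(T^*_Q\mc{B})$.
\end{proof}

\section{Signatures and Goldie localization} \label{sec:goldie}

In this section we construct the asymptotic block decomposition. The use of slow growth to define dimensions over a ring of fractions is familiar from the theory of amenable algebras; see, e.g., \cite{El}. Here we also keep track of a Hermitian form.

\subsection{Hermitian bimodules of polynomial growth}

Let $A$ be a prime Noetherian $\mb{C}$-algebra. By Goldie's theorem, its regular elements (non-zero-divisors) satisfy both Ore conditions, and the quotient ring $\mc{Q}$ is the ring of $r \times r$ matrices over a skew field.

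\begin{defn} \label{defn:bimodule}
A \emph{Hermitian $A$-bimodule of growth $d$} is a complex vector space $X$ with a non-degenerate Hermitian form, an increasing family of finite dimensional subspaces $X(T)$, and an algebra homomorphism $L \colon A \to \End X$, such that:
\begin{enumerate}
\item \label{itm:adjoint} each $L(a)$ has an adjoint $R(a)$, and $R(A)$ commutes with $L(A)$;
\item \label{itm:growth} $\dim X(T)$ is asymptotic to a positive multiple of $T^d$;
\item \label{itm:bounded} for each $a \in A$ there is a constant $c$ such that $L(a)$ and $R(a)$ map $X(T)$ into $X(T + c)$ for all $T$;
\item \label{itm:torsion} $L(b)$ and $R(b)$ are injective for every regular $b \in A$.
\end{enumerate}
\end{defn}

Note that $R(ab) = R(b)R(a)$. Localizing with respect to $L$ and then with respect to $R$, we obtain a space $\tilde{X}$ on which $L$ and $R$ extend to commuting actions of $\mc{Q}$. By \eqref{itm:torsion}, $X$ embeds in $\tilde{X}$.

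We call a family of subspaces $Y'(T) \subset Y(T)$ \emph{almost all} of $Y(T)$ if the codimension is $o(T^d)$. This property passes to finite intersections. By \eqref{eq:interlacing}, it implies $\sig Y'(T) = \sig Y(T) + o(T^d)$.

\begin{lem} \label{lem:denominators}
Let $x, x' \in \mc{Q}$, and put $\Phi = L(x)R(x')$ and $\Phi^\dagger = L(x')R(x)$. There are subspaces $D_\Phi(T)$, forming almost all of $X(T)$, such that $\Phi D_\Phi(T) \subset X(T)$ and
\[ \langle \Phi v, w \rangle = \langle v, \Phi^\dagger w\rangle \]
whenever $v \in D_\Phi(T)$, $w \in X$ and $\Phi^\dagger w \in X$.
\end{lem}
\begin{proof}
Write $x = ab^{-1}$ and $x' = (b')^{-1}a'$ with $a, a', b, b' \in A$ and $b, b'$ regular. Then $\Phi = \alpha\beta^{-1}$, where $\alpha = L(a)R(a')$ and $\beta = L(b)R(b')$. Choose $c$ such that $\alpha$ and $\beta$ map $X(T - c)$ into $X(T)$, and set $D_\Phi(T) = \beta X(T - c)$. This is almost all of $X(T)$ by \eqref{itm:growth} and \eqref{itm:torsion}, and $\Phi D_\Phi(T) = \alpha X(T - c) \subset X(T)$.

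The adjoints of $\alpha$ and $\beta$ are $\alpha^* = L(a')R(a)$ and $\beta^* = L(b')R(b)$, and
\[ \beta^*\Phi^\dagger = L(b'x')R(xb) = \alpha^*.\]
So for $v = \beta u$ we have $\langle \Phi v, w\rangle = \langle \alpha u, w\rangle = \langle u, \beta^*\Phi^\dagger w\rangle = \langle v, \Phi^\dagger w\rangle$.
\end{proof}

\subsection{The block decomposition}

For an idempotent $\varepsilon \in \mc{Q}$, put
\[ X_\varepsilon(T) = X(T) \cap L(\varepsilon)R(\varepsilon)\tilde{X}.\]
The dimension of this space is quadratic in the rank of $\varepsilon$, while its signature is linear.

\begin{prop} \label{prop:blocks}
If $\varepsilon$ has rank $k$ as an $r \times r$ matrix, then
\[ \dim X_\varepsilon(T) = \frac{k^2}{r^2}\dim X(T) + o(T^d), \qquad \sig X_\varepsilon(T) = \frac{k}{r}\sig X(T) + o(T^d).\]
Moreover, $|\sig X(T)| \leq \frac{1}{r}\dim X(T) + o(T^d)$.
\end{prop}
\begin{proof}
Choose matrix units $e_{ij} \in \mc{Q}$ with $\varepsilon = e_{11} + \cdots + e_{kk}$. The operators $P_{ij} = L(e_{ii})R(e_{jj})$ are mutually annihilating idempotents on $\tilde{X}$ with sum $1$, and $P_{ij}^\dagger = P_{ji}$. Put
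\[ X_{ij}(T) = X(T) \cap P_{ij}\tilde{X}, \qquad Y_{ij}(T) = X_{ij}(T) \cap D_{P_{ij}}(T).\]
If $v \in X_\varepsilon(T)$ lies in every $D_{P_{ij}}(T)$, then $v = \sum_{i, j \leq k} P_{ij}v$ with $P_{ij}v \in X_{ij}(T)$. So $\bigoplus_{i, j \leq k} X_{ij}(T)$ is almost all of $X_\varepsilon(T)$, and hence so is $\bigoplus_{i, j \leq k} Y_{ij}(T)$.

Let $v \in Y_{ij}(T)$ and $w \in Y_{i'j'}(T)$ with $(i', j') \neq (j, i)$. Then $P_{ji}w = 0$, so Lemma \ref{lem:denominators} gives
\[ \langle v, w\rangle = \langle P_{ij}v, w\rangle = \langle v, P_{ji}w\rangle = 0.\]
Thus $\bigoplus_{i, j \leq k} Y_{ij}(T)$ is the orthogonal sum of the spaces $Y_{ii}(T)$ and the spaces $Y_{ij}(T) \oplus Y_{ji}(T)$ for $i < j$. A space of the second kind is a direct sum of two isotropic subspaces, so its signature is zero. We conclude that
\begin{equation} \label{eq:blocks}
\begin{aligned}
\dim X_\varepsilon(T) &= \sum_{i, j \leq k}\dim X_{ij}(T) + o(T^d), \\
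\sig X_\varepsilon(T) &= \sum_{i \leq k}\sig X_{ii}(T) + o(T^d).
\end{aligned}
\end{equation}

It remains to compare the blocks. The operator $\Phi = L(e_{i1})R(e_{1j})$ is an isomorphism $P_{11}\tilde{X} \to P_{ij}\tilde{X}$, with inverse $\Psi = L(e_{1i})R(e_{j1})$. By Lemma \ref{lem:denominators}, $\Phi$ embeds almost all of $X_{11}(T)$ in $X_{ij}(T)$, and $\Psi$ embeds almost all of $X_{ij}(T)$ in $X_{11}(T)$. Hence $\dim X_{ij}(T) = \dim X_{11}(T) + o(T^d)$.

If $i = j$, then $\Psi = \Phi^\dagger$. For $v, w \in X_{11}(T) \cap D_\Phi(T)$ we therefore have
\[ \langle \Phi v, \Phi w\rangle = \langle v, \Phi^\dagger\Phi w\rangle = \langle v, w\rangle.\]
So $\Phi$ is an isometry from almost all of $X_{11}(T)$ onto almost all of $X_{ii}(T)$, and $\sig X_{ii}(T) = \sig X_{11}(T) + o(T^d)$.

Now \eqref{eq:blocks} reads
\[ \dim X_\varepsilon(T) = k^2\dim X_{11}(T) + o(T^d), \qquad \sig X_\varepsilon(T) = k\sig X_{11}(T) + o(T^d).\]
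The same formulas, with the same matrix units, hold for the idempotent $1$ with $r$ in place of $k$. Comparing the two cases gives the first assertion. The second follows from $|\sig X_{11}(T)| \leq \dim X_{11}(T)$.
\end{proof}

\section{Complex groups} \label{sec:complex}

In this section $G_\mb{R}$ is a connected complex reductive group with Lie algebra $\mf{a}$, so that $\mf{g} = \mf{a} \oplus \bar{\mf{a}}$. We prove Theorem \ref{thm:intro complex} in \S\ref{subsec:bound}, study translation in \S\ref{subsec:invariance}, and prove Theorem \ref{thm:intro gl} in \S\ref{subsec:gl}.

\subsection{The upper bound} \label{subsec:bound}

Let $V$ be irreducible and Hermitian, with real infinitesimal character. Write $L$ for the action of $U(\mf{a})$, $I$ for its kernel, and $A = U(\mf{a})/I$. For any ideal $J \subset U(\mf{a})$, the subspace $L(J)V$ is a submodule, so it is $0$ or $V$. Hence $A$ is prime.

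\begin{lem} \label{lem:is bimodule}
With the subspaces $V(T)$, the module $V$ is a Hermitian $A$-bimodule of growth $d = \dim\AV(V)$.
\end{lem}
\begin{proof}
By invariance of the form, the adjoint of $x \in \mf{a}$ is $-\bar{x} \in \bar{\mf{a}}$. This proves condition \eqref{itm:adjoint} of Definition \ref{defn:bimodule}, and shows that $R(A)$ is the image of $U(\bar{\mf{a}})$. Conditions \eqref{itm:growth} and \eqref{itm:bounded} follow from Theorem \ref{thm:intro cycle} and \eqref{eq:tensor}.

For \eqref{itm:torsion}, the Ore condition shows that the vectors killed by $L(b)$ for some regular $b$ form a submodule. Suppose that it is all of $V$. Since $\mf{g} = \bar{\mf{a}} + \mf{k}$, the module $V$ is finitely generated over $R(A)$. By the Ore condition again, a single $L(b)$ with $b$ regular kills a finite set of generators, and hence kills $V$. This contradicts $b \neq 0$ in $A$. So the submodule is zero. The argument for $R$ is symmetric.
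\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro complex}]
By Lemma \ref{lem:is bimodule} and Proposition \ref{prop:blocks}, we have $|p(T) - q(T)| \leq (p(T) + q(T))/r(V) + o(T^d)$.
\end{proof}

\subsection{Invariance under translation} \label{subsec:invariance}

Let $E$ be a finite dimensional algebraic representation of the complex group $G_\mb{R}$, and let $E^h$ be the space of conjugate-linear functionals on $E$. The representation $E \otimes E^h$ of the real group $G_\mb{R}$ has the invariant Hermitian form
\[ \langle u \otimes \phi, u' \otimes \phi'\rangle = \overline{\phi'(u)}\,\phi(u').\]
In dual bases this form pairs $u_i \otimes \phi_j$ with $u_j \otimes \phi_i$, so its signature is $f := \dim E$. The adjoint of an operator on the first factor is an operator on the second.

Put $X = V \otimes E \otimes E^h$, a Hermitian $(\mf{g}, K)$-module of finite length. By \eqref{eq:tensor} and \eqref{eq:interlacing},
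\begin{equation} \label{eq:tensor signature}
\dim X(T) = f^2\dim V(T) + o(T^d), \qquad \sig X(T) = f\sig V(T) + o(T^d).
\end{equation}
The space $X$ is a Hermitian bimodule of growth $d$ over $A \otimes \End E$, an algebra of Goldie rank $fr(V)$. Here condition \eqref{itm:torsion} holds because a regular element is invertible in $\mc{Q} \otimes \End E$, which acts on $\tilde{V} \otimes E \otimes E^h$ through both $L$ and $R$.

The algebra $U(\mf{a})$ acts on $X$ through the coproduct $U(\mf{a}) \to A \otimes \End E$. The image of its center is finite dimensional, since it embeds in $\End_{\mf{g}, K}(X)$. So for each central character $\chi$ there is an idempotent $\varepsilon_\chi \in A \otimes \End E$ such that $L(\varepsilon_\chi)$ is the projection onto the generalized $\chi$-eigenspace. The operator $L(\varepsilon_\chi)R(\varepsilon_\chi)$ is a self-adjoint idempotent commuting with $(\mf{g}, K)$. Its image
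\[ V' = L(\varepsilon_\chi)R(\varepsilon_\chi)X \]
is therefore a Hermitian module, which we call a \emph{Hermitian translate} of $V$. It is obtained by applying a translation functor for $\mf{a}$ together with the mirror image of that functor for $\bar{\mf{a}}$.

\begin{prop} \label{prop:invariance}
If $V'$ is an irreducible Hermitian translate of $V$, then
\[ \frac{s(V')^2}{m(V')} = \frac{s(V)^2}{m(V)}.\]
\end{prop}
\begin{proof}
Let $k > 0$ be the rank of $\varepsilon_\chi$, and put $t = k/r(V)$. We have $V'(T) = X_{\varepsilon_\chi}(T)$. By Proposition \ref{prop:blocks} and \eqref{eq:tensor signature},
\[ \dim V'(T) = t^2\dim V(T) + o(T^d), \qquad \sig V'(T) = t\sig V(T) + o(T^d).\]
The module $V'$ has real infinitesimal character, so Theorem \ref{thm:intro cycle} applies to it. We have $\AV(V') \subset \AV(V)$, and the first formula shows that the dimensions agree. So the two varieties are the closure of the same orbit. Hence $m(V') = t^2m(V)$ and $s(V') = ts(V)$.
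\end{proof}

\subsection{Proof of Theorem \ref{thm:intro gl}} \label{subsec:gl}

Let $\mf{a} = \mf{gl}_n(\mb{C})$. We need two known results on Goldie ranks in this case.

\begin{thm} \label{thm:goldie}
The following hold for $\mf{a} = \mf{gl}_n(\mb{C})$.
\begin{enumerate}
\item \label{itm:square} \emph{(Losev \cite{Lo}, Premet \cite{Pr}.)} The multiplicity in the associated cycle of an irreducible Harish-Chandra $U(\mf{a})$-bimodule is the product of the Goldie ranks of its left and right annihilators.
\item \label{itm:one} \emph{(Joseph \cite{Jo}, Brundan \cite{Br}.)} Let $I \subset U(\mf{a})$ be a primitive ideal with regular dominant infinitesimal character $\lambda$. For dominant $\nu \in \mb{Z}^n$, let $I_\nu$ be its translate to $\lambda + \nu$. Then the Goldie rank of $U(\mf{a})/I_\nu$ is $P(\nu)$, for a polynomial $P$ that takes the value $1$ at some point of $\mb{Z}^n$.
\end{enumerate}
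\end{thm}

Let us indicate how these statements are read off from the references. For \eqref{itm:square}, Losev's restriction functor sends the bimodule to an irreducible equivariant bimodule over a finite $W$-algebra, of dimension equal to the multiplicity. Centralizers in $\mrm{GL}_n$ are connected, so this bimodule is the tensor product of an irreducible left module and an irreducible right module, corresponding to the two annihilators. By Premet's theorem in type $A$, their dimensions are the Goldie ranks. For \eqref{itm:one}, $P$ is the product of Joseph's Goldie rank polynomials for the factors of the integral root system of $\lambda$. Brundan proved that each of these takes the value $1$ at some integral weight, not necessarily dominant.

\begin{proof}[Proof of Theorem \ref{thm:intro gl}]
For an irreducible Hermitian module $W$, taking adjoints is an anti-isomorphism of rings between the images of $U(\mf{a})$ and $U(\bar{\mf{a}})$. So the two Goldie ranks agree, and Theorem \ref{thm:goldie} \eqref{itm:square} gives $m(W) = r(W)^2$. When $W$ has real infinitesimal character, put
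\[ \kappa(W) = |s(W)|/r(W).\]
Theorem \ref{thm:intro complex} says that $\kappa(W) \leq 1$. Proposition \ref{prop:invariance} says that $\kappa$ does not change on passing to an irreducible Hermitian translate. We must show that $\kappa(V) = 1$.

We first reduce to regular infinitesimal character. Let $V_1$ be the module of \S\ref{sec:translation} for the anti-canonical bundle. By the translation principle, $V$ is the Hermitian translate of $V_1$ obtained by taking $E$ irreducible of highest weight $2\rho$ and $\chi$ the central character of $V$. So we may replace $V$ by $V_1$, and assume that $U(\mf{a})$ acts with regular dominant infinitesimal character $\lambda$.

For dominant $\nu \in \mb{Z}^n$, let $V^\nu$ be the Hermitian translate of $V$ obtained by taking $E$ irreducible of highest weight $\nu$ and $\chi = \chi_{\lambda + \nu}$. Translation between regular weights in one chamber is an equivalence of categories. Hence $V^\nu$ is irreducible, and its annihilator in $U(\mf{a})$ is $I_\nu$ (see \cite{Ja}). Thus $r(V^\nu) = P(\nu)$. Writing $\kappa = \kappa(V)$ and applying Theorem \ref{thm:intro cycle} to $V^\nu$, we obtain
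\begin{equation} \label{eq:integrality}
\kappa P(\nu) = |s(V^\nu)| \in \mb{Z}, \qquad \kappa P(\nu) \equiv m(V^\nu) \equiv P(\nu) \pmod 2.
\end{equation}

We claim that the integers $P(\nu)$, for $\nu$ dominant, have no common prime factor $\ell$. Choose $\nu_0 \in \mb{Z}^n$ with $P(\nu_0) = 1$, and let $\nu = \nu_0 + N(n - 1, \ldots, 1, 0)$. The coefficients of $P$ are rational, since $P$ takes integer values at all dominant integral weights. So if $N$ is large and sufficiently divisible, then $\nu$ is dominant and $P(\nu) \equiv 1 \pmod \ell$. This proves the claim.

By the claim and the first part of \eqref{eq:integrality}, $\kappa$ is an integer. By the claim with $\ell = 2$ and the second part of \eqref{eq:integrality}, it is odd. Since $0 \leq \kappa \leq 1$, we have $\kappa = 1$. Therefore $m^+(V) + m^-(V) = r^2$ and $|m^+(V) - m^-(V)| = r$, as required.
\end{proof}

\begin{rmk}
Type $A$ enters only through Theorem \ref{thm:goldie}. For any complex group, Proposition \ref{prop:invariance} gives $s(V)^2 = m(V)$ whenever $V$ has an irreducible Hermitian translate $V'$ with $m(V') = 1$, since then $s(V') = \pm 1$. We do not know the value of $s(V)^2/m(V)$ in general.
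\end{rmk}

\end{document}
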